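# Maximal and typical heights of coefficients of Mahler functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The height gap theorem of Adamczewski, Bell, and Smertnig sorts Mahler functions $\sum a_nz^n$ into five classes, by upper bounds for the Weil height $h(a_n)$ that have the right order for infinitely many $n$. We prove an asymptotic formula for $\max_{n\le N}h(a_n)$ in each unbounded class. For non-regular functions, this maximal size is reached by almost every term of an arithmetic progression. We then determine the order of $h(a_n)$ for almost all $n$. The integers split into automatic sets, on each of which one of six behaviors occurs. One of them, $\sqrt{\log n}$, has no counterpart among the maximal orders.

## 1. Introduction

Let $k\ge2$. A power series $f(z)=\sum a_nz^n\in\overline{\mathbb Q}[[z]]$ is *$k$-Mahler* if $f(z),f(z^k),f(z^{k^2}),\dots$ are linearly dependent over $\overline{\mathbb Q}(z)$. Generating series of $k$-automatic sequences, of $k$-regular sequences, and of partitions into powers of $k$ are examples.

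The height gap theorem [ABS] concerns the logarithmic Weil height $h(a_n)$. Unless it is bounded, this height is in $O(\psi(n))$ but not in $o(\psi(n))$, where $\psi(n)$ is one of $n$, $\log^2n$, $\log n$, $\log\log n$. The lower bound is only asserted along an unspecified infinite set. This leaves open whether there is an asymptotic law, and how large $h(a_n)$ is for a typical $n$. We answer both questions.

### 1.1. Maximal order

We say *almost all* to mean all outside a set of natural density zero. A series over a number field is *totally analytic* if its radius of convergence is at least $1$ at every place. Put $h_f(N)=\max_{n\le N}h(a_n)$.

**Theorem 1.1.** *Let $f=\sum a_nz^n\in\overline{\mathbb Q}[[z]]$ be $k$-Mahler. Exactly one of the following holds.*

1. *$f$ is not totally analytic, and $h_f(N)\sim cN$, where $c>0$ and $e^c$ is algebraic.*
2. *$f$ is totally analytic but not $k$-regular, and $h_f(N)\sim c\log^2N$, where $c\log k\in\mathbb Q_{>0}$.*
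3. *$f$ is $k$-regular, and $h_f(N)\sim c\log N$, where $c>0$.*
4. *$f$ is $k$-regular, and $h_f(N)=m\log\log N+O(1)$, where $m$ is a positive integer.*
5. *$f$ is $k$-automatic.*

*In cases (1) and (2), we have $h(a_n)\sim h_f(n)$ for almost all $n$ in some arithmetic progression.*

The last assertion fails in cases (3) and (4), as $\sum 2^jz^{2^j}$ and $\sum jz^{2^j}$ show.

### 1.2. Typical order

Call a finite or countable family of disjoint sets $E_1,E_2,\ldots\subseteq\mathbb N$ *exhaustive* if finite unions of its members have complements of arbitrarily small upper density.

**Theorem 1.2.** *Let $f=\sum a_nz^n\in\overline{\mathbb Q}[[z]]$ be $k$-Mahler. There is an exhaustive family of $k$-automatic sets such that each member $E$ has one of the following types, with positive constants depending on $E$.*

- (I) *$E$ is an arithmetic progression, and $h(a_n)\sim cn$ for almost all $n\in E$.*
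- (II) *$E$ is an arithmetic progression, and $h(a_n)\sim c\log^2n$ for almost all $n\in E$.*
- (III) *$h(a_n)\sim c\log n$ for almost all $n\in E$.*
- (IV) *For every $\varepsilon>0$ there is $C$ such that $C^{-1}\le h(a_n)/\sqrt{\log n}\le C$ for all $n\in E$ outside a set of upper density at most $\varepsilon$.*
- (V) *$C^{-1}\le h(a_n)/\log\log n\le C$ for almost all $n\in E$.*
- (VI) *$a_n$ is constant on $E$.*

Some comments are in order.

- The gaps now apply to individual coefficients. For instance, for every Mahler function, the $n$ with $\log^3n\le h(a_n)\le n/\log n$ have density zero.
- All six types occur. Infinitely many sets may be needed, and neither (IV) nor (V) can be strengthened to an asymptotic equivalence. See Section 2.
- Up to density zero, the zero set of $(a_n)$ is a union of members of type (VI).

### 1.3. Earlier work

Faverjon and Roques [FR] use the five classes of [ABS] in a purity theorem for Mahler equations. Height bounds on sets of positive density were obtained for $D$-finite series in [BNZ].

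Asymptotics for cyclotomic infinite products are due to Mahler [Ma], de Bruijn [dB], and Dumas and Flajolet [DF]. We use the same saddle-point method, with a refinement of Dumas's factorization [Du]. For radial asymptotics, see also [BCZ].

For one complex absolute value, the maximal growth of regular sequences is studied in [Co] and [BCH]. Our case (4) is a short deduction from [BCH]. The classical law of large numbers for coefficients of random matrix products assumes invertibility, strong irreducibility, and proximality (see [BQ]). None of these is available here.

**Outline.** Sections 2 and 3 contain examples and preliminaries. Section 4 proves a dichotomy that produces exhaustive families. Sections 5 and 6 use it to reduce both theorems to regular series. They also reprove the first two gaps, without the theorems of Nishioka and Philippon. Sections 7 and 8 treat regular series.

**Notation.** Absolute values of a number field $K$ are normalized so that the product formula holds and $h(\alpha)=\sum_v\log^+|\alpha|_v$. Finite sets $S$ of places always contain the archimedean ones. We put $\Sigma=\{0,\dots,k-1\}$, $\sigma g(z)=g(z^k)$, and $\Theta(z)=\prod_{i\ge0}(1-z^{k^i})^{-1}$.

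## 2. Examples

Take $k=2$. Let $\ell(n)$ be the number of binary digits of $n$, and $s_i(n)$ the number of digits equal to $i$.

**(a) The six types.** The series $1/(1-2z)$ and $\Theta$ have types (I) and (II). The regular sequences $n$, $2^{s_1(n)-s_0(n)}$, $\ell(n)$, and $1$ have types (III) to (VI). For the second of these sequences, $h(a_n)/\sqrt{\log n}$ has a half-normal limit distribution. So no equivalence is possible in (IV).

**(b) Infinitely many sets.** Let $f(z)=f(z^2)+2z/(1-4z^2)$ and $f(0)=0$. Then $h(a_n)=2^{-j}n\log2$ when $2^j$ exactly divides $n$.

**(c) No equivalence in (V).** Let $N_L(n)$ count the occurrences of the block $0^L$ in the expansion of $n$. The sequence
$$a_n=\ell(n)\sum_{L\ge1}N_L(n)3^{-L}$$
is $2$-regular, and $a_n\asymp\ell(n)^2$ for almost all $n$.

Consider a random integer with $\ell$ digits, and put $L=\lceil\log_2\ell\rceil$. Occurrences of $10^L$ at two positions are disjoint or independent events, and their expected number lies in $[1/4,1/2]+o(1)$. By Bonferroni's inequality, there is exactly one occurrence with probability at least $3/16-o(1)$. The longest run of zeros is then unique. Its length is $(1+o(1))\log_2\ell$ outside an event of probability $o(1)$. Adding the real and $3$-adic contributions gives, for these integers,
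$$h(a_n)=(2+\log_23+o(1))\log\ell+\log|\ell|_3 .$$

Now take lengths $\ell=2^a3^b$. Every point of $[1+\log_23,\,2+\log_23]$ is a limit of $h(a_n)/\log\log n$ along a set of upper density at least $1/12$. An exhaustive family with equivalences in (V) would allow only finitely many such limits.

## 3. Preliminaries

The coefficients of a Mahler function are $S$-integers in some number field $K$, and its radius of convergence $\varrho_v$ is positive at every place [ABS, Section 3 and proof of Proposition 5.2].

We use the following facts from [AS]. A sequence is $k$-regular if and only if it has a linear representation $a_{[w]}=\mathbf u\mu(w)\mathbf v$ for all $w\in\Sigma^*$. Here $\mu$ is a morphism into a matrix monoid, and $[w]$ is the integer with digits $w$. In that case $|a_n|_v=O(n^C)$ at each place. Regularity and automaticity are unchanged if $k$ is replaced by a power. They are preserved by restriction to a progression and by interleaving finitely many sequences.

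### 3.1. Sections

The *sections modulo $m$* of $g=\sum b_nz^n\in K((z))$ are the series $\Delta_{m,r}g=\sum b_{mn+r}z^n$, for $0\le r<m$. They correspond to the progressions $m\mathbb N+r$. Without qualification, a *section* is one modulo some $k^j$ with $j\ge0$, and $j$ is its *level*. Thus $g$ is $k$-regular when its sections span a finite-dimensional $K$-space. We have
$$g=\sum_rz^r(\Delta_{m,r}g)(z^m),\qquad z^r(\Delta_{m,r}g)(z^m)=\frac1m\sum_{\xi^m=1}\xi^{-r}g(\xi z),\tag{3.1}$$
$$\Delta_{m,r}\big(p(z)g(z^m)\big)=(\Delta_{m,r}p)\,g,\qquad \Delta_{m,r}(pg)=\sum_s\Delta_{m,r}(z^sp)\,\Delta_{m,s}g.\tag{3.2}$$
If $p$ is rational, so is $\Delta_{m,r}p$. By (3.1), its pole order at $\beta\ne0$ is at most the largest pole order of $p$ at an $m$th root of $\beta$.

### 3.2. Stable spaces and modules

A *stable space* is a finite-dimensional $K(z)$-subspace $\mathcal M\subset K((z))$ closed under sections. By (3.1), $\mathcal M\subseteq K(z)\sigma\mathcal M$, and dimensions force equality. So $\sigma\mathcal M\subseteq\mathcal M$, and the power series in $\mathcal M$ are Mahler.

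Write a basis of power series as a column $F$ of length $d$. Then $F=A\,\sigma F$ with $A\in\mathrm{GL}_d(K(z))$. Put $A_j=A\,\sigma(A)\cdots\sigma^{j-1}(A)$. For a rational row vector $\mathbf p$,
$$\Delta_{k^j,r}(\mathbf pF)=\Delta_{k^j,r}(\mathbf pA_j)\,F.\tag{3.3}$$
We let $q$ denote a common denominator of $A$, and $e\geq1$ a bound for the degrees of $q$ and $qA$.

For a subgroup $\Gamma\subseteq K^\times$, let $R_\Gamma$ be the principal ideal domain of rational functions with poles in $\Gamma\cup\{0,\infty\}$. Put $R=R_{\{1\}}$. A *$\Gamma$-module* is a finitely generated $R_\Gamma$-submodule of $K((z))$ closed under sections. It is free and spans a stable space. By (3.1), the $k$th powers of the nonzero poles of the matrix $A$ of a basis lie in $\Gamma$. Conversely, by (3.2), any vector satisfying a system with this property generates a $\Gamma$-module.

**Lemma 3.1.** *Let $f$ be $k$-Mahler. After enlarging $K$, there are $M\ge1$ and a torsion-free $\Gamma$ such that the sections of $f$ modulo $M$ lie in a $\Gamma$-module.*

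*Proof.* Take a system $F=A\,\sigma F$ with $f$ as a coordinate, and let $K$ contain the poles of $A$. Choose $M$ so that the $M$th powers of the nonzero poles generate a torsion-free group $\Gamma$. There is a polynomial $Q$, with roots in $\Gamma\cup\{0\}$, such that $Q(z^M)A$ is polynomial. With $F_r=\Delta_{M,r}F$, we get
$$QF_r=\sum_s\Delta_{M,r}\big(z^{ks}Q(z^M)A\big)\,\sigma F_s.$$
So the coordinates of the $F_r$ generate a $\Gamma$-module. ∎

We will freely use two properties of exhaustive families. Finitely many of them have an exhaustive common refinement. Subdividing each member exhaustively gives an exhaustive family.

## 4. A dichotomy for sections

The sections of a Mahler function usually span an infinite-dimensional $K$-space. The next result replaces the missing finiteness.

**Proposition 4.1.** *Let $\mathcal M$ be a stable space and $U\subseteq\mathcal M$ a $K[z]$-submodule. Let $U^\circ$ consist of the elements all of whose sections lie in $U$. Then $\mathcal M^\circ=K(z)U^\circ$ is a stable space. For every $f\in\mathcal M$, there is an exhaustive family of progressions $k^j\mathbb N+r$ such that each corresponding section of $f$ lies outside $U$ or in $\mathcal M^\circ$.*

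*Proof.* By (3.2), $U^\circ$ is a $K[z]$-module and $\mathcal M^\circ$ is stable.

Say that $g$ has *complexity* at most $D$ if $g=\mathbf pF/Q$, with $\mathbf p$ and $Q$ polynomial of degree at most $D$. Define $\tilde Q$ by $\tilde Q(z^k)=\prod_{\xi^k=1}(Qq)(\xi z)$. Then $g=\mathbf p'\sigma F/\tilde Q(z^k)$ with $\deg\mathbf p'\le k(D+e)$. So the sections of level one have complexity at most $D+e$. The sections of $f$ of level $j$ therefore have complexity $O(j+1)$.

*Claim.* If $g\notin\mathcal M^\circ$ has complexity at most $k^j$, then some section of $g$ of level at most $j+i_0$ lies outside $U$. Here $i_0$ is independent of $g$ and $j$.

Let $V$ be the finite-dimensional space of all $\mathbf pF$ with $\mathbf p$ polynomial of degree at most $e+1$. By the descending chain condition, there is $i_0$ such that each element of $V\smallsetminus U^\circ$ has a section of level at most $i_0$ outside $U$. Put
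$$g'=Q\,q\,\sigma(q)\cdots\sigma^{j-1}(q)\,g.$$
Then $g'=\mathbf p'\sigma^jF$ with $\mathbf p'$ polynomial of degree at most $(e+1)k^j$. Hence the sections of $g'$ of level $j$ lie in $V$. Since $g'\notin\mathcal M^\circ$, they do not all lie in $U^\circ$, by (3.1). So some section of $g'$ of level at most $j+i_0$ lies outside $U$. By (3.2), it is a $K[z]$-linear combination of sections of $g$ of the same level. This proves the claim.

Call a progression *pending* if the sections of $f$ attached to it and to all its ancestors lie in $U\smallsetminus\mathcal M^\circ$. Let $p_j$ be the proportion of pending progressions modulo $k^j$. This sequence is nonincreasing. The claim gives
$$p_{j+t(j)}\le(1-k^{-t(j)})\,p_j$$
for positive integers $t(j)=\log_k(j+1)+O(1)$. The sequence $j_{i+1}=j_i+t(j_i)$ is $O(i\log i)$, so $\sum_ik^{-t(j_i)}$ diverges. Thus $p_j\to0$, and the maximal non-pending progressions form the required family. ∎

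## 5. First gap: poles inside the unit disk

Let $\Gamma$ be torsion-free, and let $\mathcal N$ be a $\Gamma$-module with basis $F$.

**Theorem 5.1.** *Let $g=\sum b_nz^n$ be a power series in $\mathcal N$.*

- (a) *There is an exhaustive family of progressions, each of which has type (I) or carries a totally analytic section of $g$.*
- (b) *If $g$ is not totally analytic, then $c=\limsup h(b_n)/n$ is positive, $e^c$ is algebraic, and $h(b_n)\sim cn$ for almost all $n$ in some progression.*
- (c) *If $g$ is totally analytic, it lies in a $\{1\}$-module.*

Fix $0<\delta<1$ smaller than the radii of convergence of the coordinates of $F$ at all places.

**Lemma 5.2.** *If $g=\sum b_nz^n\in\mathcal N$ and $\varrho=\varrho_v(g)<\delta$, then $\varrho\in|\Gamma|_v$, and $\log|b_n|_v\sim n\log(1/\varrho)$ for almost all $n$.*

*Proof.* The poles of $g$ in $0<|z|_v\le\delta$ are finite in number and lie in $\Gamma$. Subtracting principal parts gives
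$$b_n=\beta^{-n}E(n)+O(\varrho_1^{-n}),\qquad E(n)=\sum_iP_i(n)\gamma_i^n.$$
Here $\beta\in\Gamma$, $|\beta|_v=\varrho<\varrho_1$, the $P_i\in K_v[X]$ are nonzero, and the $\gamma_i\in\Gamma$ are distinct with $|\gamma_i|_v=1$. It suffices to show that the upper density of $\{n:|E(n)|_v<\eta\}$ tends to zero with $\eta$.

Suppose $v$ is archimedean. Let $m=\max\deg P_i$, and let $\zeta_1,\dots,\zeta_s$ be a basis of the group generated by the $\gamma_i$. Then $E(n)/n^m$ is a nonzero Laurent polynomial in $(\zeta_1^n,\dots,\zeta_s^n)$, plus $o(1)$. These points are equidistributed in the torus, where the polynomial vanishes on a closed null set.

If $v$ lies over $p$, we use Skolem's argument. For suitable $M$, each function $n\mapsto E(Mn+r)$ extends analytically to $\mathbb Z_p$. It is nonzero because the $\gamma_i^M$ are distinct, so it has finitely many zeros. The assertion follows in both cases. ∎

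The next lemma excludes *global relations*, in the sense introduced by Bombieri for $G$-functions [Bo].

**Lemma 5.3.** *Let $\beta\in K^\times$ not be a root of unity, and put $\beta_j=\beta^{k^j}$. Assume $\det(qA)(\beta_j)\ne0$ for all $j\ge0$. Let $\mathbf c\in K^d$ be a row vector. If $|\beta|_v<\delta$ and $\mathbf cF(\beta)=0$ in $K_v$ at every place with $|\beta|_v<1$, then $\mathbf c=0$.*

*Proof.* Put $\mathbf c_j=\mathbf c\,(qA)(\beta_0)\cdots(qA)(\beta_{j-1})$. Then $\mathbf c_jF(\beta_j)=0$ at the same places. At every place,
$$\|\mathbf c_j\|_v\le C_v^{j+1}\max(1,|\beta_j|_v)^e,$$
with $C_v=1$ for all but finitely many $v$.

For each $N$, linear algebra gives a nonzero polynomial $Q_N$ of degree at most $de$, and a polynomial vector $P_N$ of degree at most $N$, with $Q_NF-P_N=O(z^{N+e+1})$. Fix $N$ and put $\theta_j=\mathbf c_jP_N(\beta_j)$. After enlarging finitely many $C_v$,
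$$|\theta_j|_v\le C_v^{j+1}|\beta_j|_v^{N+e}\min(1,|\beta_j|_v)$$
at every place. The product of the right sides is $C^{j+1}\exp(-k^jh(\beta))$, which tends to zero. By the product formula, $\theta_j=0$ for large $j$.

The $P_N$ span $K(z)^d$. Indeed, a polynomial row $\mathbf p$ annihilating them all satisfies $Q_N\mathbf pF=O(z^N)$ for all $N$, so $\mathbf pF=0$. Choose $d$ independent vectors $P_N$. Their values at $\beta_j$ are independent for large $j$. Hence $\mathbf c_j=0$, and $\mathbf c=0$. ∎

*Proof of Theorem 5.1.* Let the $b_n$ be $S$-integers.

(a) Fix $v\in S$, and apply Proposition 4.1 with $U=\{u:\varrho_v(u)\ge\delta\}$. Since $\min_r\varrho_v(\Delta_{m,r}u)=\varrho_v(u)^m$, we have $U^\circ=\{u:\varrho_v(u)\ge1\}$.

An element of $\mathcal M^\circ$ has the form $u/Q$ with $u\in U^\circ$. By (3.2), its sections of level $j$ are meromorphic in the unit disk, and their nonzero poles are $k^j$th powers of roots of $Q$. For large $j$, each of these sections therefore has $\varrho_v<\delta$ or $\varrho_v\ge1$.

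We obtain an exhaustive family in which every section has $\varrho_v\ge1$ or satisfies the conclusion of Lemma 5.2. A common refinement over $v\in S$ proves (a).

(b) Clearly $0<c<\infty$. Choose $n_i\to\infty$ with $\log^+|b_{n_i}|_v/n_i\to c_v$ for each $v\in S$, and $\sum c_v=c$. Take $m=k^j$ with $e^{-mc_v}<\delta$ whenever $c_v>0$, and a class modulo $m$ containing infinitely many $n_i$.

Its section has $\varrho_v\le e^{-mc_v}$ at these places. By Lemma 5.2, for almost all $n$ in the class they contribute $(c'+o(1))n$ to $h(b_n)$, where
$$c'=-\frac1m\sum_{c_v>0}\log\varrho_v\ge c.$$
So $c'=c$. These radii are algebraic, which proves (b).

(c) Write $g=\mathbf pF$, and let $\Lambda$ be the finite set of nonzero poles of $\mathbf p$ and $A$. By (3.3), each section is $\mathbf p'F$, where the nonzero poles of $\mathbf p'$ lie in $\Gamma$ and have the form $\beta=\lambda^{k^i}$ with $\lambda\in\Lambda$.

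Suppose $\beta\ne1$. Then $\lambda$ is not a root of unity. The leading polar coefficient $\mathbf c\neq0$ of $\mathbf p'$ at $\beta$ satisfies $\mathbf cF(\beta)=0$ wherever $|\beta|_v<\delta$, because the section is totally analytic. For large $i$, this contradicts Lemma 5.3. So only finitely many $\beta\ne1$ occur.

Their pole orders are bounded. Indeed, if $\alpha^{k^j}=\beta$, the points $\alpha^{k^i}$ are distinct, so $A_j$ has a pole of order at most $\deg q$ at $\alpha$. All sections of $g$ thus lie in one finitely generated $R$-module, and they generate a $\{1\}$-module. ∎

## 6. Second gap: poles at roots of unity

**Theorem 6.1.** *Let $g=\sum b_nz^n$ be a power series in a $\{1\}$-module $\mathcal N$.*

- (a) *There is an exhaustive family of progressions, each of which has type (II) or carries a $k$-regular section of $g$.*
- (b) *If $g$ is not $k$-regular, there is $c$ with $c\log k\in\mathbb Q_{>0}$ such that $h(b_n)\le(c+o(1))\log^2n$ for all $n$, with asymptotic equality for almost all $n$ in some progression.*

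### 6.1. Factoring out the slope

Write $\operatorname{ord}$ for the order at $z=1$. For a matrix, it is the least order of an entry. It is preserved by $\sigma$.

**Lemma 6.2.** *For a nonzero stable space, $-\operatorname{ord}A_j=bj+O(1)$ for some rational number $b$, independent of the basis.*

We call $b$ the *slope*.

*Proof.* For a coordinate $g$ of $F$, take $n$ maximal with $Y=(g,\dots,\sigma^{n-1}g)^T$ linearly independent. Then $g=\sum_{i=1}^nr_i\sigma^ig$, and $Y=C\,\sigma Y$ for a companion matrix $C$. Write $Y=TF$. The matrix $T$ has a right inverse, and $TA_j=C_j\sigma^j(T)$. Hence $\operatorname{ord}A_j=\min_g\operatorname{ord}C_j+O(1)$, and it suffices to treat $C$.

Put $b=\max_i(-\operatorname{ord}r_i/i)$ and $z=\exp(-s)$, so that $\sigma s=ks$. Let $D=\operatorname{diag}(s^{-(i-1)b})$. The Puiseux matrix $s^bDC\sigma(D)^{-1}$ has no pole at $s=0$. Its value there has companion shape, with nonzero first row and nonzero subdiagonal entries. That value is not nilpotent, so $-\operatorname{ord}C_j=bj+O(1)$. A change of basis affects only the $O(1)$. ∎

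**Lemma 6.3.** *Let $\mathcal N$ have slope $b$. If $b\le0$, its elements are $k$-regular. If $b$ is a positive integer, it has a basis $\Theta^bG$, where $G$ is a vector of $k$-regular power series and $G=B\,\sigma G$, with $B$ polynomial and $B(1)$ not nilpotent.*

*Proof.* Let $b\le0$. The nonzero poles of $A_j$ are $k^j$th roots of unity. If $\xi^{k^i}=1$ with $i\le j$ minimal, then $A_j=A_i\,\sigma^i(A_{j-i})$, and at most one factor of $A_i$ has a pole at $\xi$. So these pole orders are bounded. Those at $0$ and $\infty$ are $O(k^j)$. For fixed $\mathbf p\in R^d$, the rows $\Delta_{k^j,r}(\mathbf pA_j)$ therefore have poles only at $0,1,\infty$, of bounded order. By (3.3), $\mathbf pF$ is regular.

Now let $b$ be a positive integer. The vector $\Theta^{-b}F$ has matrix $(1-z)^bA$, so it generates a $\{1\}$-module of slope zero. Its sections generate a finitely generated $K[z]$-module. Let $G$ be a basis of the latter. By (3.1), its matrix $B$ is polynomial. If $B(1)$ were nilpotent, $B_d$ would vanish at $1$ and the slope would be negative. ∎

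Suppose from now on that $b>0$. Replacing $k$ by a power, we may assume that $b$ is an integer. This leaves $c=b/(2\log k)$ unchanged. Write $RG$ for the $R$-span of the coordinates of $G$.

Put $\kappa(s)=b\log\Theta(e^{-s})$ and $J=\log_k(1/t)$. Splitting the defining sums at $i=J$ gives, as $t\to0^+$,
$$\kappa(t)\sim c\log^2t,\qquad -\kappa'(t)\sim\frac{bJ}t,\qquad\kappa''(t)\sim\frac{bJ}{t^2},\qquad|\kappa'''(t+iy)|\le|\kappa'''(t)|\ll\frac J{t^3}.\tag{6.1}$$
The $n$th coefficient of $\Theta^b$ is an integer between $0$ and $\exp(1+\kappa(1/n))$. Every $\sum b_nz^n\in\mathcal N$ therefore satisfies
$$\log^+|\iota b_n|\le(c+o(1))\log^2n,\qquad\log^+|b_n|_v=O(\log n)\tag{6.2}$$
for each embedding $\iota:K\to\mathbb C$ and each finite place $v$.

### 6.2. Behavior near $z=1$

Fix an embedding $K\subset\mathbb C$. Choose $C_0\ge1$ with $\|G(e^{-s})\|\ll(\Re s)^{-C_0}$ for $0<\Re s\le1$. Let $\Omega=\{s:|s|<1,\ \Re s>0\}$.

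**Lemma 6.4.** *Each $u\in RG$ satisfies one of the following.*

- (i) *For every $L$, we have $u(e^{-s})\ll_L|s|^L(\Re s)^{-C_0}$ on $\Omega$.*
- (ii) *There are $\theta>0$ and $m\ge0$ such that $u(e^{-s/k^j})=\theta^jj^m(\Psi_j(s)+o(1))$ as $j\to\infty$, locally uniformly on $\Re s>0$. The $\Psi_j$ lie in a compact family of holomorphic functions that does not contain $0$.*

*Proof.* Consider the Banach space of holomorphic functions on $\Omega$ with finite norm $\sup(\Re s)^{C_0}|\phi(s)|$. The operator $T\phi(s)=\phi(s/k)$ has norm at most $k^{C_0}$.

Let $W$ consist of the functions $\mathbf p(s)G(e^{-s})$, with $\mathbf p$ holomorphic near the closed unit disk. It is stable under $T$, because $G(e^{-s/k})=B(e^{-s/k})G(e^{-s})$. For some integer $a$, the function $\phi=s^au(e^{-s})$ lies in $W$. It suffices to prove the alternative for $\phi$.

The space $W/s^LW$ is finite-dimensional, so $P(T)\phi\in s^LW$ for some nonzero polynomial $P$. Thus $\|T^jP(T)\phi\|\ll k^{j(C_0-L)}$. Multiplying by the reciprocal polynomial of $P$ shows that $\Phi(X)=\sum_jX^jT^j\phi$ is meromorphic in $|X|<k^{L-C_0}$. As $L$ is arbitrary, $\Phi$ is meromorphic on $\mathbb C$.

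If $\Phi$ is entire, then $\|T^j\phi\|\ll_Lk^{-jL}$ for all $L$. Writing $\phi(s)=(T^j\phi)(k^js)$ with $1/k\le k^j|s|<1$ gives (i).

Otherwise, take the poles of highest order among those of least modulus. They give
$$T^j\phi=\theta^jj^m\Big(\sum_i\omega_i^j\psi_i+o(1)\Big),$$
with distinct $\omega_i$ of modulus one and $\psi_i\ne0$. The identity $(1-XT)\Phi=\phi$ yields $T\psi_i=\theta\omega_i\psi_i$. So the $\psi_i$ are linearly independent, and they extend by dilation to the half-plane, as does the expansion. The functions $\sum\zeta_i\psi_i$ with all $|\zeta_i|=1$ form the required family. ∎

We will apply Proposition 4.1 to $\mathcal M=K(z)\mathcal N$ and
$$U=\{g\in\mathcal M:\ g(e^{-t})\ll t^{-C_0-2}\,\Theta(e^{-t})^b\text{ as }t\to0^+\}.$$

**Lemma 6.5.** *We have $\mathcal M^\circ\ne\mathcal M$.*

*Proof.* We have $\Theta(e^{-k^jt})\ll_jt^j\Theta(e^{-t})$. By (3.1), every $g\in U^\circ$ therefore satisfies $g(e^{-t})\ll_Lt^L\Theta(e^{-t})^b$ for all $L$. The same holds in $\mathcal M^\circ$.

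Suppose $\mathcal M^\circ=\mathcal M$. Then (ii) is excluded for the coordinates of $G$, so (i) holds. By Cauchy's inequality, the coefficients of $(1-z)^{-m}\mathbf pG$ are $O(n^{C_0})$, for every $m$ and every complex polynomial row $\mathbf p$.

For $m\ge1$, let $V_m$ be the space of rows $(1-z)^{-m}\mathbf p$ with $\deg\mathbf p\le m+\deg B$. The map $\mathbf x\mapsto\Delta_{k,0}(\mathbf xB)$ preserves $V_m$, since it replaces $\mathbf p$ by
$$\Delta_{k,0}\big((1+z+\dots+z^{k-1})^m\,\mathbf pB\big).$$
By (3.1), it replaces $\mathbf p(1)$ by $k^{m-1}\mathbf p(1)B(1)$. So it has the eigenvalue $k^{m-1}\lambda$, where $\lambda\ne0$ is an eigenvalue of $B(1)$. Let $\mathbf x$ be a corresponding eigenvector.

The coordinates of $G$ remain independent over $\mathbb C(z)$, so $\mathbf xG=\sum u_nz^n$ is nonzero. It satisfies $u_{kn}=k^{m-1}\lambda u_n$. For large $m$, this contradicts $u_n=O(n^{C_0})$. ∎

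**Lemma 6.6.** *If $g=\sum b_nz^n\in\mathcal N\smallsetminus U$, then $\log|b_n|\sim c\log^2n$ for almost all $n$.*

*Proof.* Write $g=\Theta^bu$. Since $g\notin U$, the series $u$ satisfies (ii) with $\theta\ge k^{C_0+2}$. Define $t$ by $-\kappa'(t)=n$. Put $\varsigma^2=\kappa''(t)$, and choose $j$ with $\tau=k^jt\in[1,k)$. Cauchy's formula reads
$$b_n=\frac{e^{\kappa(t)+nt}}{2\pi}\int_{-\pi}^\pi\chi(y)\,u(e^{-t-iy})\,dy,\qquad\chi(y)=e^{\kappa(t+iy)-\kappa(t)+iny}.$$
Apply the identity
$$\left|\frac{1-e^{-x-iy}}{1-e^{-x}}\right|^2=1+\frac{\sin^2(y/2)}{\sinh^2(x/2)}$$
to the factors of $\Theta$. It gives $|\chi|\le1$. Keeping the factors with $k^i\max(t,|y|)\le1$ gives
$$|\chi(y)|\le\big(1+y^2/4t^2\big)^{-\frac12\log_k(1/\max(t,|y|))}\qquad(|y|\le1).\tag{6.3}$$

Fix a small $\eta>0$. The range $|y|\ge\eta$ contributes $O(t^{-C_0})$ to the integral.

For $t/\eta\le|y|\le\eta$, both $\log(|y|/2t)$ and $\log(1/|y|)$ are at least $\log(1/2\eta)$, and their sum is $\log(1/2t)$. So (6.3) gives $|\chi|\le(2t)^{\frac12\log_k(1/2\eta)}$. Since $u$ is bounded by a fixed power of $1/t$, this range also contributes $O(t^{-C_0})$ if $\eta$ is small enough.

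For $|y|\le t/\eta$, put $y=x/\varsigma$. By (6.1), $\chi\to e^{-x^2/2}$ and $y/t\to0$ for fixed $x$. By (6.3), $|\chi|\le e^{-c'x^2}$ for some $c'>0$. Dominated convergence and (ii) show that this range contributes
$$\sqrt{2\pi}\,\varsigma^{-1}\theta^jj^m\big(\Psi_j(\tau)+o(1)\big).$$
The other ranges are absorbed in the error, because $\varsigma^{-1}\theta^j\gg t^{-C_0-1}J^{-1/2}$. By (6.1), the assertion holds along any set on which $|\Psi_j(\tau)|$ is bounded below.

Let $\varepsilon>0$. By compactness there is $\eta'>0$ such that, for every $j$, the set $\{\tau\in[1,k]:|\Psi_j(\tau)|<\eta'\}$ is covered by boundedly many intervals of total length $\varepsilon$. The integers with a given $j$ satisfy $n\asymp|dn/d\tau|\asymp jk^j$. So those with $|\Psi_j(\tau)|<\eta'$ have upper density $O(\varepsilon)$. ∎

*Proof of Theorem 6.1.* (a) Fix an embedding $\iota$. We claim that there is an exhaustive family of progressions on each of which the section is regular, or $\log|\iota b_n|\sim c_\iota\log^2n$ almost everywhere with $c_\iota>0$.

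We use induction on the rank, for all bases at once. Rank zero is trivial, and slope $b\le0$ is covered by Lemma 6.3. Otherwise apply Proposition 4.1. Lemma 6.6 handles the sections outside $U$. The others lie in the $\{1\}$-module $\mathcal N\cap\mathcal M^\circ$, which has smaller rank by Lemma 6.5.

This proves the claim. Now take a common refinement over $\iota$, and use (6.2) at the finitely many relevant finite places.

(b) Let $\mathcal N$ be generated by all sections of $g$ in the original base. Its slope is positive. Let $c(g)$ be the constant in (6.2).

Fix $\iota$. If all these sections lay in $U$, they would all lie in $U^\circ$, contrary to Lemma 6.5. So some section $g_1$ satisfies the conclusion of Lemma 6.6. In particular,
$$c(g)=\limsup\frac{\log|\iota b_n|}{\log^2n}\qquad\text{for every }\iota.$$
Applying this formula to $g_1$ gives $c(g_1)=c(g)$. Repeat the argument with $g_1$ and the next embedding, and so on. We reach a progression on which the constant $c(g)$ is attained almost everywhere at all embeddings. Together with (6.2), this proves (b). ∎

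*Remark 6.7.* We have not used [ABS, Proposition 7.7], which is stated in the arXiv version for every equation with coprime coefficients and $p_0(\zeta)=0$. Some minimality condition is needed there. Indeed, the automatic series $f=\prod(1-z^{2^i})$ satisfies $(1-z)f(z)=(1+(1-z)^2)f(z^2)-(1-z^2)f(z^4)$. In Lemma 6.5, that role is played by linear independence over $\mathbb C(z)$.

## 7. Regular series: maximal order

Let $f\neq0$ be $k$-regular, with a minimal linear representation $(\mathbf u,\mu,\mathbf v)$ of dimension $d$ whose entries are $S$-integers of $K$.

**Proposition 7.1.** *The ratio $h_f(N)/\log N$ has a finite limit.*

*Proof.* We use linear hulls, as introduced in [BS]. By induction on dimension, the orbit $\mathbf u\mu(\Sigma^*)$ is covered by finitely many subspaces $U_i$ such that its part in $U_i$ is not covered by finitely many proper subspaces of $U_i$. It follows that each $U_i\mu(w)$ lies in some $U_{i'}$. Define subspaces $V_j$ similarly for $\mu(\Sigma^*)\mathbf v$.

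Let $\mu_{ij}(w)$ be the bilinear form $(x,y)\mapsto x\mu(w)y$ on $U_i\times V_j$. Using fixed bases, put
$$h_{ij}(w)=\sum_{v\in S}\log^+\|\mu_{ij}(w)\|_v,\qquad M_\ell=\max_{i,j,\ |w|\le\ell}h_{ij}(w).$$

Suppose $U_i\mu(w)\subseteq U_{i'}$ and $\mu(w')V_j\subseteq V_{j'}$. On $U_{i'}\times V_{j'}$ we can write $xy=\sum_s(xy_s)(x_sy)$, with fixed $x_s\in U_{i'}$ and $y_s\in V_{j'}$. Hence
$$h_{ij}(ww')\le h_{ij'}(w)+h_{i'j}(w')+O(1).$$
By Fekete's lemma, $M_\ell/\ell$ converges. Clearly $h_f(k^\ell-1)\le M_\ell+O(1)$.

For the converse, choose in each nonzero $U_i$ a family of more than $d\,\#S$ orbit vectors, any $\dim U_i$ of which form a basis. For a bilinear form $\beta$ and a place $v$, all but at most $d-1$ of these vectors satisfy $\|\beta(x,\cdot)\|_v\gg\|\beta\|_v$. So one vector works at all $v\in S$ simultaneously. Do the same in $V_j$.

We obtain words $w',w''$ of bounded length with $h(a_{[w'ww'']})\ge h_{ij}(w)-O(1)$. Thus $M_\ell\le h_f(k^{\ell+O(1)})+O(1)$. ∎

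**Proposition 7.2.** *If this limit is zero, then $h_f(N)=m\log\log N+O(1)$ for an integer $m\ge0$.*

*Proof.* By [ABS, Lemmas 8.4 and 8.5], all eigenvalues in $\mu(\Sigma^*)$ are zero or roots of unity, and $\mu$ is block triangular with finite diagonal semigroups. The latter property shows that the $a_n$ have bounded denominators.

Let $m$ be least such that, for some $a\ge1$,
$$\prod_{i=1}^{m+1}(X_i^{2a}-X_i^a)Y_i=0\qquad\text{for all }X_i,Y_i\in\mu(\Sigma^*).$$
By [BCH, Theorem 10], $m$ exists, and $\|\mu(w)\|=O(|w|^m)$ in every complex embedding. This gives the upper bound.

The roots of unity involved have bounded degree. So we can choose $a$ such that $X^{at}$ is a polynomial in $t\ge1$ for every $X\in\mu(\Sigma^*)$. If $m\geq1$, minimality gives $X_i,Y_i$ with $\prod_{i=1}^m(X_i^{2a}-X_i^a)Y_i\ne0$. This product is an $m$-fold difference of the polynomial $\prod_{i=1}^mX_i^{at_i}Y_i$, which therefore has total degree at least $m$.

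Since the representation is minimal, we keep this degree after multiplying by suitable $\mathbf u\mu(w')$ and $\mu(w'')\mathbf v$. We keep it again on a suitable ray of positive integers. This gives words $w_t$ of length $O(t)$ such that $a_{[w_t]}$ is a polynomial in $t$ of degree at least $m$. Hence $h(a_{[w_t]})\ge m\log t-O(1)$. ∎

*Proof of Theorem 1.1.* Split $f$ modulo $M$ as in Lemma 3.1. If $f$ is not totally analytic, apply Theorem 5.1(b) and keep the class with the largest constant. Totally analytic sections have height $o(n)$ and do not matter.

If $f$ is totally analytic but not regular, argue likewise with Theorems 5.1(c) and 6.1(b). In both cases, the good indices meet $[(1-\varepsilon)N,N]$ for all large $N$. This gives (1), (2), and the last assertion.

For regular $f$, use Propositions 7.1 and 7.2. If $m=0$, Northcott's theorem shows that $(a_n)$ takes finitely many values. It is then automatic [AS, Theorem 16.1.5]. ∎

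## 8. Regular series: typical order

**Theorem 8.1.** *For a $k$-regular sequence of algebraic numbers, there is an exhaustive family of $k$-automatic sets of types (III) to (VI).*

Besides classical probability theory, we use three published results.

- **(RR)** If a language and its complement are both supports of rational series over a field, then the language is regular [RR].
- **(F)** Let $\nu$ be a probability measure on $\mathrm{GL}_r$ of a local field, with $\log\|x^{\pm1}\|$ integrable. Suppose that its support generates a strongly irreducible semigroup with unbounded image in $\mathrm{PGL}_r$. Then the top Lyapunov exponent exceeds $\frac1r\int\log|\det|\,d\nu$. This is Furstenberg's theorem; see [BQ, chapter "Linear random walks"].
- **(E)** Let $(u_j)$ be a nonzero non-degenerate linear recurrence of algebraic numbers. If all its characteristic roots have modulus one for some absolute value, then $\log|u_j|=o(j)$ for that absolute value. This follows from [Ev, Theorem 2]; see [FH, Appendix] and [KSS, Theorem 6.3] for the deduction.

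### 8.1. Reduction to a connected group

Define the upper density of a language $\mathcal L$ as $\limsup k^{-\ell}\#(\mathcal L\cap\Sigma^\ell)$. The integers whose expansions lie in $\mathcal L$ have upper density at most a constant multiple of this. So we may work with words.

Let $r$ be the least rank of a matrix $\mu(w)$. After replacing $k$ by a power, it is attained by a letter $\omega$. If $r=0$, then $a_n=0$ whenever $\omega$ occurs in $n$, and we are done.

Otherwise write $\mu(\omega)=XY$, where $X$ has $r$ columns. The formula $\pi(w\omega)=Y\mu(w)X$ defines a morphism from the monoid of words that are empty or end in $\omega$. Its values lie in $\mathrm{GL}_r$, because
$$\mu(\omega w)=X\pi(w)Y$$
has rank $r$. The Zariski closure $\mathbb G$ of the image is a group. Put $\mathcal W=\pi^{-1}(\mathbb G^0)$, where $\mathbb G^0$ is the identity component. Then $\pi(\mathcal W)$ is dense in $\mathbb G^0$.

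The language $\mathcal W$ is regular. Indeed, within $\mathbb G$, both $\mathbb G^0$ and its complement are defined by polynomial equations in the matrix entries. Polynomials in the entries of $Y\mu(w)X$ are rational series. Finitely many such series can be combined, using algebraic coefficients independent over their field of definition, into one whose support is the union of theirs. So (RR) applies.

If $w\in\mathcal W$, then $wy\in\mathcal W$ if and only if $y\in\mathcal W$. Hence $\mathcal W$ is freely generated by a prefix code $\mathcal C$. Since $\mathbb G/\mathbb G^0$ is finite, every word extends into $\mathcal W$ by a nonempty word of bounded length. A uniformly random infinite word therefore factors as $c_1c_2\cdots$, with independent, identically distributed $c_i\in\mathcal C$ whose lengths have exponential tails.

Put $W_m=c_1\cdots c_m$ and $m(\ell)=\max\{m:|W_m|\le\ell\}$. For $\mathcal L\subseteq\mathcal W$,
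$$k^{-\ell}\#(\mathcal L\cap\Sigma^\ell)\le\mathbb P(W_{m(\ell)}\in\mathcal L).\tag{8.1}$$

Each word containing $\omega$ is uniquely $x\omega wy$, where $x$ avoids $\omega$, $w\in\mathcal W$, and $y$ has no prefix in $\mathcal C$. The sum of $k^{-|x|-|y|}$ over these pairs converges. So the languages $x\omega\mathcal Wy$ give an exhaustive family of automatic sets. On each of them,
$$a_n=\mathbf u\mu(x)X\,\pi(w)\,Y\mu(y)\mathbf v.$$

It remains to study one matrix coefficient $\lambda$ of $\mathbb G^0$. We write $\lambda(w)$ for $\lambda(\pi(w))$. A constant $\lambda$ gives type (VI), so assume $\lambda$ nonconstant. Pass to the subquotient $V$ in which the vector and covector defining $\lambda$ are both cyclic. Let $H$ be the image of $\mathbb G^0$ in $\mathrm{GL}(V)$, and regard $\pi$ as mapping $\mathcal W$ to $H$.

Groups and modules are taken over $\overline{\mathbb Q}$. Any finitely many coefficients of subquotients of $V$ take $S$-integer values on $\mathcal W$, for suitable $K$ and $S$. These values have height $O(|w|)$.

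### 8.2. Words of a fixed length

Fix a word of $\mathcal W$ of length $p>0$, with image $g\in H$. Put $Y_j=g^{-j}\pi(\mathcal W\cap\Sigma^{jp})$.

**Lemma 8.2.** *The sets $Y_j$ increase. There are a connected closed normal subgroup $H_0\supseteq[H,H]$ and a finite set $\Phi\subset H$ such that $H_0\cap\bigcup Y_j$ is dense in $H_0$, and $\pi(w)\in\Phi g^{\lfloor|w|/p\rfloor}H_0$ for all $w\in\mathcal W$.*

*Proof.* We have $1\in Y_j$ and $g^{-j}Y_ig^jY_j\subseteq Y_{i+j}$. So the sets increase, and the closure $H_1$ of their union satisfies $g^{-1}H_1g\subseteq H_1$. Noetherianity gives equality. It follows that $H_1H_1\subseteq H_1$, so $H_1$ is a group.

It contains $\pi(w)^{-1}\pi(w')$ whenever $|w|=|w'|$, as we see by prefixing both words with $w^{p-1}$. It is thus the closure of the set of these quotients. That set is stable under $x\mapsto\pi(c)^{-1}x\pi(c)$ for $c\in\mathcal W$, so $H_1$ is normal.

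The coset $\pi(w)H_1$ depends only on $|w|$. Hence $H/H_1$ is commutative, and the connected group $[H,H]$ lies in $H_0=H_1^0$. Comparing $w$ with a shortest word of $\mathcal W$ of the same length modulo $p$ gives $\Phi$. ∎

Since $H/H_0$ is irreducible, the powers of $g$ are dense in it. So a character of $H/H_0$ is trivial if its value at $g$ is a root of unity. Consequently:

$(*)$ If $P\ne0$ is a coefficient of an $H/H_0$-module $M$, then each sequence $j\mapsto P(\phi g^j)$, for $\phi\in\Phi$, is a nonzero non-degenerate recurrence. Its roots are values $\chi(g)$ of weights of $M$.

Write $\lambda'\preceq\lambda$ if $\lambda'$ is a linear combination of functions $x\mapsto\lambda(axb)$ with $a,b\in H_0$. Let $\mathcal A$ be the span of $H_0$ in $\operatorname{End}V$. It is an algebra normalized by $H$. Put $D=\dim\mathcal A$.

Suppose $D\ge2$, and let $s\ge D$. By Lemma 8.2 and the irreducibility of $H_0$, we can choose $y_1,\dots,y_s$ in one set $H_0\cap Y_j$ so that any $D$ of them form a basis of $\mathcal A$. Write $g^jy_i=\pi(x_i)$, where $x_i\in\mathcal W$ has length $L=jp$.

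A *slot* of $w$ is a factorization $w=w'x_iw''$ with $w',w''\in\mathcal W$ and $L$ dividing $|w'|$. Changing $i$ at a slot does not change the set of positions of slots. Every word extends by boundedly many letters to a word of $\mathcal W$ of length divisible by $L$. So, for some $L_1$, each successive block of $L_1$ random letters contains a slot with conditional probability at least $k^{-L_1}$. It follows that the position of the first slot has an exponential tail, and that almost all $w\in\mathcal W$ have $\gg|w|$ slots.

**Lemma 8.3.** *Let $\lambda'\preceq\lambda$ and $\varepsilon>0$, and fix an absolute value. There is $C$ such that $|\lambda'(w)|\le C|\lambda(w)|$ outside a language of upper density at most $\varepsilon$. The same holds for the inequality $h(\lambda'(w))\le h(\lambda(w))+C$.*

*Proof.* The case $D=1$ is trivial. It suffices to treat one-sided translates of an arbitrary coefficient $\lambda$ of $V$. Let $\lambda'(x)=\lambda(ax)$. Take $s>2D/\varepsilon$. Choose $I$ so that, outside upper density $\varepsilon/2$, the first slot has $|w'|\le I$.

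Group these words into classes of size $s$ by varying the first slot. For one class, put $t=\pi(w')g^j$, and consider the linear form $\Lambda(y)=\lambda(t\,y\,\pi(w''))$ on $\mathcal A$. On the $i$th word, $\lambda$ equals $\Lambda(y_i)$ and $\lambda'$ equals $\Lambda(t^{-1}at\,y_i)$.

The latter is $O(\|\Lambda\|)$, since $t$ ranges over a finite set. The former is $\gg\|\Lambda\|$ for all but at most $D-1$ indices, since any $D$ of the $y_i$ form a basis. This settles left translates.

For right translates, use slots with $L$ dividing $|w''|$, and take the last one. Reversing the order of the factors from $\mathcal C$ is a length-preserving bijection of $\mathcal W$, so the same tail estimate applies. Summing over $S$ gives the assertion about heights. ∎

### 8.3. Isolating a composition factor

Let $\mathcal T$ be a nonempty set of isomorphism classes of composition factors of $V$. Call a function *minor* if it is a coefficient of a subquotient of $V$ with no factor in $\mathcal T$.

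**Lemma 8.4.** *There are $\rho\in\mathcal T$, an $H/H_0$-module $M$, and a coefficient $P\ne0$ of $M$ with the following properties. All factors of $\rho\otimes M$ lie in $\mathcal T$. For every entry $\rho_{ab}$, we have $P\rho_{ab}=\lambda'+\lambda''$ with $\lambda'\preceq\lambda$ and $\lambda''$ minor.*

*Proof.* A connected irreducible linear group is generated by its derived group and its scalars. So irreducible $H$-modules stay irreducible on $H_0$. An $H$-module $W$ that is semisimple over $H_0$ therefore has the form
$$W=\bigoplus_\rho\rho\otimes M_\rho,\qquad M_\rho=\operatorname{Hom}_{H_0}(\rho,W).\tag{8.2}$$
Here $\rho$ runs over factors of $W$ that are pairwise non-isomorphic over $H_0$. The commutative group $H/H_0$ splits each $M_\rho$ into generalized weight spaces. So $W=W_{\mathcal T}\oplus W'$, where all factors of $W_{\mathcal T}$ lie in $\mathcal T$ and no factor of $W'$ does.

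We use induction on $\dim V$. The Jacobson radical $\mathfrak r$ of $\mathcal A$ is normalized by $H$. Let $x_0$ be the cyclic vector defining $\lambda$. The proper submodule $\mathfrak rV$ is the sum of the submodules generated by the $ax_0$, for $a\in\mathfrak r$. If one of these has a factor in $\mathcal T$, apply induction to $x\mapsto\lambda(xa)$. Dually, induction applies if $V/V^{\mathfrak r}$ has a factor in $\mathcal T$, where $V^{\mathfrak r}$ is the submodule killed by $\mathfrak r$.

In the remaining case, the natural map $(V^{\mathfrak r})_{\mathcal T}\to(V/\mathfrak rV)_{\mathcal T}$ is injective, since $\mathfrak rV$ has no factor in $\mathcal T$. Counting factors shows that it is bijective. So $V=V_1\oplus V_2$, where $V_1=(V^{\mathfrak r})_{\mathcal T}$ and $V_2$ has no factor in $\mathcal T$.

Accordingly $\lambda=\lambda_1+\lambda_2$, and $\lambda_1\ne0$ by cyclicity. By (8.2),
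$$\lambda_1=\sum_{\rho,a,b}P^\rho_{ab}\,\rho_{ab},$$
where $P^\rho_{ab}$ is a coefficient of $M_\rho$. Let $P$ be a nonzero one. The algebra $\mathcal A$ maps onto $\prod_\rho\operatorname{End}\rho$. Translating on both sides by lifts of matrix units turns $\lambda_1$ into any prescribed $P\rho_{ab}$, and keeps $\lambda_2$ minor. ∎

### 8.4. The remaining types

*Proof of Theorem 8.1.* Fix an absolute value. By the Furstenberg–Kesten theorem [FK], each $H$-module $\rho$ has an exponent
$$\gamma(\rho)=\lim_{m\to\infty}\frac{\log\|\rho(W_m)\|}{|W_m|}=\inf_m\frac{\mathbb E\log\|\rho(W_m)\|}{m\,\mathbb E|c_1|}\qquad\text{almost surely}.$$
It is the maximum of the exponents of the composition factors. To see this, shrink the off-diagonal blocks by conjugation in the last formula. By (8.1), $\log\|\rho(w)\|=(\gamma(\rho)+o(1))|w|$ for almost all $w\in\mathcal W$.

Apply Lemma 8.4 to the factors of exponent $\gamma(V)$. A weight $\chi$ of $M$ satisfies $\gamma(\rho\otimes\chi)=\gamma(\rho)+p^{-1}\log|\chi(g)|$, so $|\chi(g)|=1$. By $(*)$ and (E), $\log|P(w)|=o(|w|)$. Minor functions have smaller exponent, so Lemma 8.3 gives
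$$\log|\lambda(w)|=(\gamma(V)+o(1))|w|\qquad\text{for almost all }w\in\mathcal W.$$

Choose $K$ and $S$ adapted to $\lambda$ and to a composition series of $V$. If $\gamma_v(V)>0$ for some $v\in S$, summing over $S$ gives **type (III)**.

Otherwise $\gamma_v(V)\le0$ at every place. Let $\rho$ be a factor, of dimension $r$. Then
$$\mathbb E\log|\det\rho(c_1)|_v\le r\,\gamma_v(\rho)\,\mathbb E|c_1|\le0.$$
The left sides sum to zero by the product formula. The exchange of sum and expectation is valid because $h(\det\rho(c))=O(|c|)$. So equality holds throughout.

Since $H$ is connected, $\rho$ is strongly irreducible. By (F), $\rho(\mathcal W)$ is projectively bounded at every place. The ratios of eigenvalues of each $\rho(w)$ are therefore roots of unity of bounded degree. Thus $(\operatorname{tr}\rho)^r/\det\rho$ takes finitely many values, and is constant on $H$. So $\operatorname{tr}\rho$ is constant on the connected group $[H,H]$, which acts irreducibly. Burnside's theorem forces $r=1$.

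Hence $H$ is triangular. For each diagonal character $\chi$, the random walks $\log|\chi(W_i)|_v$ are centered with finite variance.

Let $d=\dim V$. An entry of $\pi(W_m)$ is a sum of $O(m^d)$ products. Each involves at most $d$ entries of the $\pi(c_i)$ and at most $d$ quotients $\chi(W_b)/\chi(W_a)$. Thus
$$h(\lambda(W_m))\ll\log(m+2)+\max_{i\le m}|c_i|+\max_{i\le m,\ \chi,\ v\in S}\big|\log|\chi(W_i)|_v\big|.\tag{8.3}$$
Take $m=m(\ell)\le\ell$. The second term is $O(\log\ell)$ with probability tending to one. By Kolmogorov's maximal inequality, the third exceeds $C\sqrt\ell$ with probability $O(C^{-2})$. For coefficients of unipotent modules, the third term is absent. With (8.1), this gives the upper bounds in (IV) and (V).

*Suppose some diagonal character is nontrivial.* Apply Lemma 8.4 to the nontrivial ones. The weights of $M$ are quotients of diagonal characters, so they have exponent zero at every place. Their values at $g$ are roots of unity, so they are trivial. By $(*)$, $P(w)$ is nonzero for long words and has height $O(\log|w|)$.

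Minor functions have height $O(\log|w|)$ almost everywhere, by (8.3). By Lemma 8.3,
$$h(\rho(w))\le h(\lambda(w))+O(\log|w|)\qquad\text{for almost all }w\in\mathcal W.$$
The character $\rho$ has infinite image, so some $\rho(c)$ is not a root of unity. Thus $\log|\rho(c_1)|_v$ has positive variance for some $v$. By Anscombe's central limit theorem, $\log|\rho(W_{m(\ell)})|_v/\sqrt\ell$ has a nondegenerate Gaussian limit. Since $h(\alpha)\ge|\log|\alpha|_v|$ for $\alpha\neq0$, (8.1) gives **type (IV)**.

*Suppose finally that $H$ is unipotent.* Consider the span of the right $H_0$-translates of $\lambda$, modulo constants. It has a nonzero fixed vector. So there are a nonconstant $\lambda'\preceq\lambda$ and an additive character $\psi$ of $H_0$ with
$$\lambda'(xy)=\lambda'(x)+\psi(y)\qquad(x\in H,\ y\in H_0).$$
By Lemma 8.3, it suffices to show that $h(\lambda'(w))\gg\log|w|$ almost everywhere. If $\psi=0$, each $\lambda'(\phi g^j)$ is a nonconstant polynomial in $j$, and this is clear.

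If $\psi\ne0$, then $D\ge2$. Fix a word of length $\ell$ with $\gg\ell$ slots, and vary their contents independently. Moving the factors $y_i$ to the right gives
$$\lambda'(w)=\text{constant}+\sum_\nu\psi(t_\nu^{-1}y_{i_\nu}t_\nu),$$
with fixed $t_\nu\in H$ and independent uniform indices $i_\nu$.

Each summand is nonconstant. Indeed, on the unipotent group $H_0$, both $\psi$ and the constants are restrictions of linear forms on $\mathcal A$, and the $y_i$ span $\mathcal A$. Embed the field of values additively in $\mathbb R$. By the Kolmogorov–Rogozin concentration inequality, each value of the sum has probability $O(\ell^{-1/2})$.

That number field has only $O(\ell^{C\eta})$ elements of height at most $\eta\log\ell$. Taking $C\eta<1/2$ gives **type (V)**. ∎

*Proof of Theorem 1.2.* Apply Lemma 3.1, then Theorem 5.1(a) and (c), then Theorem 6.1(a). This gives an exhaustive family of progressions, each of which has type (I) or (II) or carries a regular sequence. Subdivide the latter by Theorem 8.1. The maps $n\mapsto mn+r$ preserve automatic sets and the six types. ∎
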